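\documentclass[a4paper,english]{llncs}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}
\title{Logspace conjugacy in Coxeter groups and virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The conjugacy problem of a fixed Coxeter group is known to be solvable in
polynomial time, and in logarithmic space if the group is right-angled.
We remove this restriction. In every finitely generated Coxeter group,
logarithmic work space suffices for the following tasks:
1.~Decide whether two words are conjugate, and find a conjugator.
2.~List all elements of minimal length in the conjugacy class of a word.
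3.~Compute a normal form for that class.
4.~Compute the parabolic closure of a word.

The algorithms extend to semidirect products with diagram automorphisms.
This yields a logspace solution of the conjugacy problem in every group with a
proper, cocompact and virtually special action on a CAT(0) cube complex.
Finally, we show that conjugacy becomes $\PSPACE$-complete when the Coxeter
group is part of the input.
\end{abstract}

\section{Introduction}

Dehn's conjugacy problem asks whether two given words represent conjugate
elements of a group. It contains the word problem and can be much harder.
Every finitely generated linear group has its word problem in deterministic
logarithmic space, or \emph{logspace} \cite{LZ,Simon}. On the other hand,
conjugacy is undecidable in some finitely generated subgroup of a product of two
free groups \cite{Miller}. Logspace bounds for conjugacy must therefore be
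established class by class. Such a bound also gives a fast parallel algorithm,
because
$$\mathsf{LOGSPACE}\subseteq\mathsf{NC}^2\subseteq\mathsf{P}.$$

For a fixed Coxeter group, Krammer \cite{Krammer} solved the conjugacy problem in
polynomial time. Marquis \cite{Marquis} later described the moves which lead to
the elements of minimal length in a conjugacy class and connect them to each
other. Diekert and Kausch \cite{DK} obtained a logspace algorithm for
\emph{right-angled} Coxeter and Artin groups, as a case of a theorem on graph
products. Elder and Kalka \cite{EK} obtained one for a class of Garside groups
containing the braid group $B_3$, and they recorded the question for biautomatic
groups. Coxeter groups are biautomatic \cite{OP}. To our knowledge, their
conjugacy problem was not known to lie even in $\mathsf{NC}$ or in
polylogarithmic space.

We solve this problem in logspace for all Coxeter groups
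(Theorem~\ref{thm:main}). In fact we list all shortest elements of a conjugacy
class, so their number is polynomial in their length. We allow twisting by
diagram automorphisms, and we can pass to subgroups of finite index and to
retracts (Theorem~\ref{thm:retract}). As a result, conjugacy is in logspace for
all cocompactly virtually special groups (Theorem~\ref{thm:special}). For
hyperbolic groups and for fundamental groups of compact special cube complexes,
linear time algorithms are available \cite{EH,CGW}. Our running times are
polynomials of large degree; the gain is in space and in parallel time.

The starting point is an idea of Diekert, Kausch and Lohrey \cite{DKL}. The
position of a group element relative to a wall is the sign of an entry of a
matrix product in the geometric representation, and this sign can be found in
logspace. They used such tests on the walls crossed by the input word in order to
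compute geodesic lengths and alphabets. We use them to search for an element
which is not given, namely the conjugator. There are two parts to the argument:
\begin{itemize}
\item Given a list $E$ of walls, we can list in logspace all elements that are
separated from $1$ only by walls of $E$, up to a constant number of exceptions
(Proposition~\ref{prop:list}).
\item In the main case, every shortest conjugate of $w$ is reached by such an
element, where $E$ consists of the walls crossed by two powers of $w$
(Proposition~\ref{prop:indef}).
\end{itemize}
The geometry in the second part owes much to \cite{Krammer}. The three types of
walls, the use of an axis inside the Tits cone, the reduction to parabolic
closures, and the pigeonhole argument for inner products all go back to that
work. We prove the versions we need, and quote only Krammer's theorem on
centralizers.

All these results concern a fixed group, and this is necessary unless
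$\PSPACE$ collapses. We show that the uniform problem is $\PSPACE$-complete
(Theorem~\ref{thm:uniform}). In particular, Krammer's algorithm has no uniform
polynomial time version unless $\mathsf{P}=\PSPACE$.

\section{Notation}

A \emph{logspace transducer} has a read-only input, a write-only output and a
work tape of logarithmic length. A composition of a constant number of such
transducers can be simulated by a single one. Group elements are given by words,
which need not be reduced, and $|w|$ is the length of the word $w$.

Throughout, $(W,S)$ is a Coxeter system with $n=|S|$ finite, and $m_{st}$ is the
order of $st$. A subset $I\subseteq S$ generates the subgroup $W_I$. The
\emph{components} of $I$ are taken in the graph which joins $s$ and $t$ if
$m_{st}\ge 3$. We call a component finite or infinite according to the group it
generates. Let $F$ be a finite group which acts on $S$ and preserves the numbers
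$m_{st}$, and put
$$G=W\rtimes F.$$
For Coxeter groups themselves, take $F$ trivial. A finite automaton rewrites a
word over $S\cup F$ as $v\delta$ with $v\in S^*$ and $\delta\in F$, by moving the
letters of $F$ to the right. We let $\ell(v\delta)$ be the geodesic length of
$v$. The \emph{support} $\supp(v\delta)$ is the smallest $\delta$-invariant set
$I\subseteq S$ with $v\in W_I$.

Let $V$ be the real vector space with basis $\Pi=\{\alpha_s\mid s\in S\}$ and
bilinear form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Put
$\Pi_I=\{\alpha_s\mid s\in I\}$. The group $W$ acts on $V$ by its geometric
representation, and $F$ permutes the basis. A root $\alpha$ defines the reflection
$r_\alpha(\gamma)=\gamma-2(\alpha,\gamma)\alpha$. We regard roots as linear forms
on the dual space $V^*$, so that $\alpha(wp)=(w^{-1}\alpha)(p)$. The \emph{wall}
of $\alpha$ is its kernel, and we identify it with $r_\alpha$.

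Let $C=\{p\in V^*\mid \alpha_s(p)>0\text{ for all }s\}$. The open sets $xC$ are
the \emph{chambers}, and the union $U$ of their closures is the \emph{Tits cone}.
Let $\rho\in C$ be given by $\alpha_s(\rho)=1$ for all $s$. For $x\in G$ we write
$\alpha(x)$ for $\alpha(x\rho)$, and we often say $x$ for the chamber $xC$. The
wall of $\alpha$ \emph{separates} $x$ and $y$ if $\alpha(x)\alpha(y)<0$. Let
$\Sep(x,y)$ be the set of these walls, and let $\Inv(x)=\Sep(1,x)$. A word
$s_1\cdots s_k\delta$ \emph{crosses} the walls
$(s_1\cdots s_{j-1})s_j(s_1\cdots s_{j-1})^{-1}$ for $1\le j\le k$.

The following facts are standard, see \cite{BB,Humphreys}.
\begin{enumerate}[(F1)]
\item The number $d(x,y)=|\Sep(x,y)|$ equals $\ell(x^{-1}y)$. A word for $x$
crosses all walls of $\Inv(x)$. A reduced word crosses each of them once and
crosses no others.
\item The cone $U$ is convex, and each of its points lies on a wall or in a
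chamber. The stabilizers in $W$ of the points of $U$ are the \emph{parabolic
subgroups} $xW_Ix^{-1}$. Such a stabilizer is generated by the walls through the
point. Its \emph{rank} $|I|$ increases strictly along proper inclusions.
\item The shortest element of a coset $xW_J$ maps the positive roots of $W_J$ to
positive roots. Consequently, if $y^{-1}W_Iy=W_J$, then the shortest element $b$
of $W_Iy$ satisfies $b^{-1}\Pi_I=\Pi_J$.
\end{enumerate}

\section{Walls in Coxeter groups}

By Selberg's lemma, $W$ has a torsion-free subgroup $W_0$ which is normal and of
finite index in $G$. It can be chosen inside any given subgroup of finite index.
We fix $W_0$ and put $N=[G:W_0]$.

\subsection{Crossings and colours}

The first lemma is a linear form of the dominance of roots, cf.\ \cite{BH,Fu}.

\begin{lemma}\label{lem:gap}
Let $\alpha\ne\beta$ be roots with $(\alpha,\beta)\ge1$. Then $\alpha-\beta$ is
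positive on all chambers or negative on all chambers.
\end{lemma}

\begin{proof}
Put $c=(\alpha,\beta)$. Define $\gamma_k$ for $k\in\Z$ by $\gamma_0=\alpha$,
$\gamma_1=\beta$ and $\gamma_{k+1}+\gamma_{k-1}=2c\gamma_k$. By induction,
$(\gamma_k,\gamma_{k+1})=c$ and $\gamma_{k\pm1}=-r_{\gamma_k}\gamma_{k\mp1}$, so
all $\gamma_k$ are roots. They are distinct, since the coefficient of $\beta$
increases strictly with $k$. Moreover $r_\alpha\gamma_k=-\gamma_{-k}$, because
this holds for $k=0,1$.

If the lemma fails, there are points $p,p'$ in chambers and $q\in[p,p']$ with
$\alpha(q)=\beta(q)$. By the recurrence, every $\gamma_k(q)$ is a positive
multiple of $\alpha(q)$. So $\gamma_k(q)$ and
$\gamma_k(r_\alpha q)=-\gamma_{-k}(q)$ are both zero or have opposite signs.
Hence each $\gamma_k$ separates two of the four points
$p,p',r_\alpha p,r_\alpha p'$. By (F1), only finitely many walls do so.
\qed
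\end{proof}

Two roots, or their walls, \emph{cross} if $|(\alpha,\beta)|<1$. The
\emph{colour} of a wall is the image of its reflection in $G/W_0$. Colourings of
this kind underlie the embedding of $W$ in a product of trees \cite{DJ}.

\begin{lemma}\label{lem:colour}
\begin{enumerate}[(1)]
\item Two roots $\alpha,\beta$ cross if and only if $(\alpha(x),\beta(x))$ takes
all four sign patterns for $x\in W$. In that case $(\alpha,\beta)=\cos(j\pi/N)$
for some $0<j<N$.
\item Walls of the same colour do not cross.
\item A nonempty sum of points of chambers lies on at most $N$ walls.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|(\alpha,\beta)|\ge1$, then $\beta=\pm\alpha$ or Lemma~\ref{lem:gap} applies
to $\alpha$ and $\pm\beta$. In both cases some pattern is missing. If
$|(\alpha,\beta)|<1$, then $r_\alpha,r_\beta$ generate a finite dihedral group
\cite[Prop.~4.5.4]{BB}. It acts on the dual of the Euclidean plane spanned by
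$\alpha,\beta$. The orbit of the restriction of $\rho$ meets every sector between
its mirrors, hence all four quadrants. The rotation $r_\alpha r_\beta$ is
nontrivial of finite order. So it lies outside $W_0$, and its order divides $N$.
This gives (1) and (2).

For (3), take two walls of the same colour and choose their roots with
$(\alpha,\beta)\ge1$. By Lemma~\ref{lem:gap}, $\alpha-\beta$ does not vanish on
the sum. So at most one wall of each colour contains it.
\qed
\end{proof}

\subsection{Listing chambers in logspace}

Let $m$ be the least common multiple of the finite $m_{st}$, and let
$\zeta=e^{\pi i/m}$. An element $\sum_{j<2m}a_j\zeta^j$ of $\Z[\zeta]$ is stored
as the tuple of the integers $a_j$ in binary. Products and iterated sums of such
elements are computable in logspace. Our main tool is the following. Parts (1)
and (2) are the two steps in the proof of the sign test of \cite{DKL}.

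\begin{theorem}[{\cite[Sect.~3.1]{DKL}}]\label{thm:dkl}
For fixed $W$, the following can be computed in logspace:
\begin{enumerate}[(1)]
\item the matrix over $\Z[\zeta]$ by which a given word $v\in S^*$ acts on $V$;
\item the sign of a given real element of $\Z[\zeta]$;
\item the length $\ell(v)$ and the support of a given word $v\in S^*$.
\end{enumerate}
\end{theorem}

A wall is given by a pair $(u,s)\in S^*\times S$, which stands for $usu^{-1}$. By
Theorem~\ref{thm:dkl} we can compute its positive root, compare it with another
wall, and test whether it separates two given elements. Its colour is computed by
a finite automaton.

The next lemma recovers an element from its walls. It combines the classical
formula for $\rho-v\rho$ with an ordering of roots as in \cite{Dyer93}.

\begin{lemma}\label{lem:word}
There is a logspace transducer which maps a list $A$ of walls to a word over $S$,
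with the following property. If $A=\Inv(v)$ for some $v\in W$, then the output is
a reduced word for $v$ which depends only on $v$.
\end{lemma}

\begin{proof}
Remove repetitions and regard $A=\Inv(v)$ as a set of positive roots. For
$\gamma\in V$ we have $\gamma(xs\rho)=\gamma(x\rho)-2(x\alpha_s,\gamma)$.
Summation along a reduced word for $v$ gives
$$\gamma(v\rho)=\gamma(\rho)-2\sum_{\beta\in A}(\beta,\gamma).$$
So the numbers $\lambda_\beta=-\beta(v\rho)>0$, for $\beta\in A$, can be computed
from $A$ in logspace.

Number the letters of $S$, and let $p_\varepsilon\in C$ have coordinates
$\varepsilon,\varepsilon^2,\ldots,\varepsilon^n$. The segment from
$p_\varepsilon$ to $v\rho$ lies in $U$. It meets exactly the walls of $A$, in the
order of the numbers $\beta(p_\varepsilon)/\lambda_\beta$. For small
$\varepsilon>0$ this is the lexicographic order of the vectors
$\beta/\lambda_\beta$. There are no ties, because distinct positive roots are not
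proportional. We compare these vectors by Theorem~\ref{thm:dkl}(2) and sort $A$
as $\beta_1,\ldots,\beta_k$.

The segment passes through chambers $1=v_0,v_1,\ldots,v_k=v$, and only $\beta_j$
separates $v_{j-1}$ from $v_j$. Thus $v_j=r_{\beta_j}\cdots r_{\beta_1}$ and
$v_{j-1}^{-1}v_j\in S$. We identify these $k$ letters with the word problem and
print them. If $A$ is not of the form $\Inv(v)$ and some step fails, we print the
empty word.
\qed
\end{proof}

In particular, we can replace a word for $v$ by a reduced word in logspace, since
$\Inv(v)$ can be selected from the walls which the word crosses.

\begin{proposition}\label{prop:list}
For every constant $c\ge0$ there is a logspace transducer which, given a list $E$
of walls, outputs a list containing every $v\in W$ with
$|\Inv(v)\setminus E|\le c$.
\end{proposition}

\begin{proof}
First let $c=0$. We run through all ways to choose at most one entry of $E$ of
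each colour. A choice takes $N$ pointers into $E$. For each chosen entry $(u,s)$,
put into a set $A$ the wall $usu^{-1}$ and all walls of $E\cap\Inv(u)$ of the
same colour. Then apply Lemma~\ref{lem:word} to $A$.

Suppose that $\Inv(v)\subseteq E$, and fix a reduced word for $v$. For each
colour occurring in $\Inv(v)$, choose an entry $(u,s)$ for the last wall $H$ of
this colour which the word crosses. We claim that then $A=\Inv(v)$. Let $u_0$ be
the prefix just before the crossing of $H$, and let $H'\ne H$ have the same
colour. Then $H'\in\Inv(v)$ if and only if $H'\in\Inv(u_0)$. Moreover, $H'$ does
not separate $u$ and $u_0$. Otherwise these two chambers and their neighbours
across $H$ would show all four sign patterns for $H$ and $H'$, contrary to
Lemma~\ref{lem:colour}. So $H'\in\Inv(v)$ if and only if $H'\in\Inv(u)$, and the
claim follows.

Now let $c>0$ and $1\le|\Inv(v)\setminus E|\le c$. Cut a reduced word for $v$ as
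$v_1sv_2$, where $s$ is the first letter which crosses a wall outside $E$. Put
$x=v_1s$. Then $\Inv(v_1)\subseteq E$, and $\Inv(v_2)$ has at most $c-1$ walls
outside $x^{-1}Ex$. So we print the list for $0$ exceptions. Then, for every
$v_1$ in that list and every $s$, we run the transducer for $c-1$ on $x^{-1}Ex$
and print its results with the prefix $x$. The recursion has constant depth.
\qed
\end{proof}

\section{Conjugates of minimal length}

Let $w\in G$. We call $y\in W$ \emph{minimal for $w$} if it minimizes
$\ell(y^{-1}wy)$. A list $Y$ of elements of $W$ is \emph{complete for $w$} if for
every minimal $y$ there is $y'\in Y$ with
$$y'^{-1}wy'=y^{-1}wy\qquad\text{and}\qquad y'W_0=yW_0 .$$
The aim of this section is to compute complete lists. The second condition will
be needed for subgroups of finite index.

\subsection{Parabolic closures}

Among the points of $U$ fixed by $w$, choose $z$ so that its stabilizer in $W$
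has least rank. Let $z'\in U$ be another fixed point. As there are only countably
many walls, some point of $[z,z']$ lies only on walls which contain both $z$ and
$z'$. By (F2), the stabilizer of $z$ is therefore contained in that of $z'$. This
smallest stabilizer is the \emph{parabolic closure} $\Pc(w)\le W$. It is
normalized by every element of $G$ which commutes with $w$. For $w\in W$ it is
the smallest parabolic subgroup containing $w$.

Let $I=\supp(w)$. Then $w$ fixes the point with coordinates $0$ on $I$ and $1$
elsewhere, so $\Pc(w)\le W_I$. We call $w$ \emph{standard} if $\Pc(w)=W_I$. By
(F2), this holds if and only if $|I|$ is the rank of $\Pc(w)$. For part (2) of
the next lemma in the untwisted case, see also \cite{CF}.

\begin{lemma}\label{lem:standard}
Let $u=v\delta\in G$.
\begin{enumerate}[(1)]
\item If $\Inv(u)\subseteq\Pc(u)$, then $u$ is standard.
\item If $1$ is minimal for $u$, then $u$ is standard.
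\item Let $y\in W$, and let $u$ and $y^{-1}uy$ be standard with supports $I$ and
$J$. Then $y=ab$, where $a\in W_I$, the element $b$ commutes with $\delta$, and
$b^{-1}\Pi_I=\Pi_J$. Moreover, $\ell(a^{-1}ua)=\ell(y^{-1}uy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction, every letter of a reduced word for $v$ lies in $\Pc(u)$. This
group is normalized by $u$ and $v$, hence by $\delta$. So it contains $\supp(u)$.

(2) Let $P=\Pc(u)$ be the stabilizer of the fixed point $z$. Choose $x\in W$ of
least length with $z\in x\overline C$. Then $P=xW_Jx^{-1}$ for some $J$, and $x$
is shortest in $xW_J$. By (F3), no wall of $P$ separates $1$ and $x$. Since $u$
permutes the walls of $P$, none of them separates $u$ and $ux$. Every wall in
$\Sep(x,ux)$ contains $z$ and so belongs to $P$. Thus
$\Sep(x,ux)=\Inv(u)\cap P$. By minimality $\Inv(u)\subseteq P$, and (1) applies.

(3) We have $y^{-1}W_Iy=W_J$, so (F3) gives $y=ab$ with $a\in W_I$ and
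$b^{-1}\Pi_I=\Pi_J$. Write $a^{-1}ua=v_1\delta$ with $v_1\in W_I$, and put
$e=b^{-1}\delta b\delta^{-1}$. Then $y^{-1}uy=(b^{-1}v_1b)\,e\,\delta$, so
$e\in W_J$. Since $\delta$ preserves $I$ and $J$, the element $e$ permutes
$\Pi_J$. Hence $e=1$. Finally, conjugation by $b$ preserves lengths on $W_I$.
\qed
\end{proof}

\subsection{The walls of an element}

Fix $w\in G$ and put $g=w^N\in W_0$. For a root $\alpha$, the walls of $\alpha$
and $g^{-1}\alpha$ have the same colour, so $|(\alpha,g^{-1}\alpha)|\ge1$. By
Lemma~\ref{lem:gap}, each wall is of one of three types. They correspond to the
periodic, even and odd roots of \cite{Krammer}.
\begin{itemize}
\item It is \emph{periodic} if $g^{-1}\alpha=\pm\alpha$, that is, if $r_\alpha$
commutes with $g$.
\item It is \emph{outer} if it is not periodic and $(\alpha,g^{-1}\alpha)\le-1$.
We choose the sign of $\alpha$ so that $\alpha(p)+\alpha(gp)>0$ on all chambers.
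\item It is \emph{axial} if it is not periodic and $(\alpha,g^{-1}\alpha)\ge1$.
We choose the sign of $\alpha$ so that $\alpha(gp)>\alpha(p)$ on all chambers.
\end{itemize}
Outer and axial roots always carry these signs. Both the types and the signs are
preserved by $w$.

Let $\alpha$ be axial. The sequence $\alpha(g^kx)$, $k\in\Z$, is strictly
increasing, so the roots $g^{-k}\alpha$ are distinct. The sequence takes both
signs. For instance, if it were always positive, then for any $y$ with
$\alpha(y)<0$ all roots $g^{-k}\alpha$ with $k\le0$ would separate $x$ and $y$.
Hence there is an integer $h_\alpha(x)$ with
$$\alpha(g^kx)>0\iff k\ge h_\alpha(x).$$
The definition gives
\begin{equation}\label{eq:h}
h_\alpha(gx)=h_\alpha(x)-1,\quad h_{w\alpha}(wx)=h_\alpha(x),\quad
|h_\alpha(x)-h_\alpha(y)|\le d(x,y).
\end{equation}

Let $\tau(w)=\lim_k\ell(w^k)/k$ be the stable length. It is invariant under
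conjugation and satisfies $\tau(w)\le\ell(w)$ and $\tau(w^k)=k\tau(w)$ for
$k\ge1$. By averaging a piece of an orbit, we find a conjugate whose length is
almost $\tau(w)$.

\begin{lemma}\label{lem:average}
For all $w\in G$ and $y\in W$ there is $x\in W$ with the following properties.
\begin{enumerate}[(1)]
\item Every root which is positive on $y,wy,\ldots,w^{2N-1}y$ is positive on $x$.
\item $\ell(x^{-1}wx)\le\tau(w)+N$.
\item $x^{-1}wx$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
For a root $\alpha$ put $\hat\alpha=\sum_{j=0}^{2N-1}w^{-j}\alpha$. Choose
$p_0\in yC$ outside the kernels of the countably many nonzero forms $\hat\alpha$.
The point $p=\sum_{j=0}^{2N-1}w^jp_0$ lies in $U$. Choose $x\in W$ with
$p\in x\overline C$. Then (1) holds.

Put $f_\alpha(k)=\alpha(w^kp)=\hat\alpha(w^kp_0)$. By the choice of $p_0$, applied
to the root $w^{-k}\alpha$, we have $f_\alpha(k)=0$ only if $\hat\alpha=0$. If
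$\alpha$ is periodic, then $w^{-1}\hat\alpha=\hat\alpha$, so $f_\alpha$ is
constant. If $\alpha$ is outer, then
$$f_\alpha(k)=\sum_{j=0}^{N-1}\bigl(\alpha(w^{k+j}p_0)+\alpha(gw^{k+j}p_0)\bigr)>0 .$$
If $\alpha$ is axial, then
$$f_\alpha(k+1)-f_\alpha(k)=\alpha(g^2w^kp_0)-\alpha(w^kp_0)>0 .$$
A wall in $\Sep(x,wx)$ satisfies $f_\alpha(0)f_\alpha(1)\le0$. So either
$\hat\alpha=0$, or $\alpha$ belongs to the set $M$ of axial roots with
$f_\alpha(0)<0<f_\alpha(1)$.

Walls of the first kind contain $p$, so there are at most $N$ of them by
Lemma~\ref{lem:colour}(3). For $\alpha\in M$, the function $f_{w^j\alpha}$ changes
sign exactly between $j$ and $j+1$. So the walls $w^j\alpha$ with $\alpha\in M$
and $0\le j<k$ are distinct, and they separate $x$ and $w^kx$. Thus
$k|M|\le d(x,w^kx)$ for all $k$. Hence $|M|\le\tau(w)$, which proves (2).

Let $z\in U$ be fixed by $w$. If $\hat\alpha=0$, then
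$2N\alpha(z)=\hat\alpha(z)=0$. Let $\alpha$ be axial, and let
$z\in x'\overline C$. Then $z$ lies in the closures of all chambers $g^kx'$, and
$\alpha$ takes both signs on these chambers. So again $\alpha(z)=0$. Therefore
$\Sep(x,wx)\subseteq\Pc(w)$, and (3) follows from Lemma~\ref{lem:standard}(1).
\qed
\end{proof}

\begin{lemma}\label{lem:outer}
An outer root which is negative on $y$ separates $y$ from both $gy$ and
$g^{-1}y$. If $y$ is minimal for $w$, there are at most $N^2$ such roots.
\end{lemma}

\begin{proof}
The first claim follows from $\alpha(y)+\alpha(gy)>0$ and
$\alpha(g^{-1}y)+\alpha(y)>0$. The number of walls which separate $y$ from both
$gy$ and $g^{-1}y$ is
$$d(y,gy)-\tfrac12\,d(g^{-1}y,gy).$$
For minimal $y$, Lemma~\ref{lem:average}(2) gives
$d(y,gy)\le N\,d(y,wy)\le N\tau(w)+N^2$. On the other hand,
$d(g^{-1}y,gy)\ge\tau(g^2)=2N\tau(w)$.
\qed
\end{proof}

\subsection{Computing complete lists}

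We treat two special cases and then reduce the general case to them.

\begin{lemma}\label{lem:affine}
If $G$ is virtually abelian, a complete list for a given $w\in G$ can be computed
in logspace.
\end{lemma}

\begin{proof}
Fix a free abelian subgroup $T\le W_0$ which is normal and of finite index in
$G$. Fix a basis $t_1,\ldots,t_r$ of $T$ and a transversal $\Theta$ of $T$ in
$W$. Let $y=t\theta$ be minimal for $w$, with $t\in T$ and $\theta\in\Theta$, and
put $u=y^{-1}wy$. Consider the endomorphism $\psi(t')=w^{-1}t'^{-1}wt'$ of $T$.
Since $\ell(u)\le|w|$, the element $\psi(t)=w^{-1}\theta u\theta^{-1}$ has
coordinates of size $O(|w|+1)$.

Only finitely many endomorphisms $\psi$ arise, because $\psi$ depends only on
$wT$. Each has a linear section over its image. So there is $t'\in T$ with
$\psi(t')=\psi(t)$ and coordinates of size $O(|w|+1)$. Then $y'=t'\theta$
satisfies $y'^{-1}wy'=u$ and $y'W_0=yW_0$. Hence, for a suitable constant $c$,
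the words $t_1^{k_1}\cdots t_r^{k_r}\theta$ with $|k_i|\le c(|w|+1)$ form a
complete list.
\qed
\end{proof}

The main case is described by the following hypothesis on $w=v\delta$.
\begin{itemize}
\item[$(*)$] $\Pc(w)=W$, the element $\delta$ permutes the irreducible factors
$W_1,\ldots,W_k$ of $W$ transitively, and these factors are neither finite nor
affine.
\end{itemize}
We need two results from the literature. Here $w_L$ denotes the longest element
of a finite group $W_L$.

\begin{theorem}[{\cite[Prop.~5.5]{Deodhar}}]\label{thm:deodhar}
Let $b\in W$ satisfy $b^{-1}\Pi_I=\Pi_J$. Then there are sets
$I=I_0,\ldots,I_r=J$, letters $t_i\in S\setminus I_{i-1}$ and a factorization
$b=\nu_1\cdots\nu_r$ as follows. The component $L_i$ of $t_i$ in
$I_{i-1}\cup\{t_i\}$ is finite, $\nu_i\in W_{L_i}$, and
$I_i=(I_{i-1}\cup\{t_i\})\setminus\{w_{L_i}t_iw_{L_i}\}$.
\end{theorem}

\begin{theorem}[{\cite[Cor.~6.3.10]{Krammer}}]\label{thm:krammer}
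Let $W$ be irreducible, infinite and not affine. If $g\in W$ and $\Pc(g)=W$, then
$\gen g$ has finite index in the centralizer of $g$.
\end{theorem}

\begin{lemma}\label{lem:power}
Assume $(*)$, and write $g=g_1\cdots g_k$ with $g_i\in W_i$. Then $\gen{g_i}$ has
finite index in the centralizer of $g_i$ in $W_i$.
\end{lemma}

\begin{proof}
If $g=1$, then $w$ fixes $\sum_{j<N}w^j\rho$. This point has a finite stabilizer
by Lemma~\ref{lem:colour}(3), which contradicts $\Pc(w)=W$. So $g$ has infinite
order. After a conjugation we may assume that $g$ is standard, with support $I$.
The union $J$ of the infinite components of $I$ is nonempty. Let $J^\perp$ be the
set of letters outside $J$ which commute with all of $J$.

Since $w$ normalizes $\Pc(g)=W_I$, we have $v^{-1}W_Iv=W_{\delta(I)}$. By (F3),
$v=ab$ with $a\in W_I$ and $b^{-1}\Pi_I=\Pi_{\delta(I)}$. The steps of
Theorem~\ref{thm:deodhar} do not change the infinite components, and each $L_i$
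lies in $J^\perp$. So $\delta(J)=J$ and $v\in W_{J\cup J^\perp}$. As
$\supp(w)=S$, we get $S=J\cup J^\perp$. Thus $J$ is a nonempty
$\delta$-invariant union of components of $S$, and $J=S$.

Hence $\Pc(g)=W$. It follows that the parabolic closure of $g_i$ in $W_i$ is
$W_i$, and Theorem~\ref{thm:krammer} applies.
\qed
\end{proof}

The next lemma is the central point. Its constants do not depend on $w$.

\begin{lemma}\label{lem:link}
Assume $(*)$, and put $K=N^n+n$.
\begin{enumerate}[(1)]
\item There are at most $N$ periodic walls.
\item If $\alpha,\beta$ are axial roots of the same factor $W_i$, then any two
values of the function $D=h_\beta-h_\alpha$ differ by at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $r\ne r'$ are periodic walls of the same colour. They do not
cross, so they lie in one factor $W_i$. The element $rr'\in W_0$ has infinite
order and commutes with $g_i$. By Lemma~\ref{lem:power}, some nontrivial power of
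$rr'$ lies in $\gen{g_i}$. This power is both inverted and centralized by $r$, a
contradiction.

(2) We first show that $D$ is bounded. Given $y\in W$, apply
Lemma~\ref{lem:average} to $g$ in place of $w$, and obtain $x$. Apply part (1) of
that lemma to the roots $\pm g^{-j}\alpha$. This gives
$h_\alpha(y)-2N<h_\alpha(x)\le h_\alpha(y)$, and likewise for $\beta$. So
$|D(x)-D(y)|<2N$. By part (2), the component $x_i$ of $x$ in $W_i$ satisfies
$\ell(x_i^{-1}g_ix_i)\le\tau(g)+N$. By Lemma~\ref{lem:power}, the elements with
this property form finitely many cosets $\gen{g_i}x_i$. The value $D(x)$ depends
only on this coset, by \eqref{eq:h}. So $D$ is bounded.

Put $\beta_m=g^{-m}\beta$, and consider the signs of $(\alpha,\beta_m)$ on an
orbit $\gen g x$. The patterns $(+,+)$ and $(-,-)$ always occur. The pattern
$(+,-)$ occurs if and only if $m<D(x)$, and $(-,+)$ occurs if and only if
$m>D(x)$. By Lemma~\ref{lem:colour}(1), the inner products
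$a_m=(\alpha,\beta_m)$ therefore satisfy
\begin{equation}\label{eq:cross}
|a_m|<1\iff\min D<m<\max D ,
\end{equation}
and in this range they take fewer than $N$ values.

By the Cayley--Hamilton theorem, $(a_m)_{m\in\Z}$ satisfies a linear recurrence
of order $n$. It can be run in both directions, since $g$ is invertible. If
$\max D-\min D>K$, then the range in \eqref{eq:cross} contains two equal blocks
of $n$ consecutive terms at different positions. Then the whole sequence is
periodic, and $|a_m|<1$ for all $m$. This contradicts \eqref{eq:cross}.
\qed
\end{proof}

\begin{proposition}\label{prop:indef}
There is a logspace transducer which computes a complete list for every input $w$
satisfying $(*)$.
\end{proposition}

\begin{proof}
Put $L=K+2n|w|$. Let $E$ be the list of walls crossed by the words $w^{NL}$ and
$w^{-NL}$. It contains $\Inv(g^j)$ for all $|j|\le L$. We output the list of
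Proposition~\ref{prop:list} for $E$ and $c=N^2+N$.

Let $y$ be minimal for $w$. Replacing $y$ by $g^jy$ changes neither $y^{-1}wy$
nor $yW_0$. So it suffices to show that $|\Inv(y)\setminus E|\le c$ after such a
replacement.

For an axial root $\beta$ put $e_\beta=h_\beta(y)-h_\beta(1)$. If there are axial
roots, fix one of them, say $\alpha$, and choose the replacement so that
$e_\alpha=0$. For $x\in\{1,y\}$ and every axial $\beta$, \eqref{eq:h} gives
$$|h_{w\beta}(x)-h_\beta(x)|=|h_{w\beta}(x)-h_{w\beta}(wx)|\le d(x,wx)\le|w| .$$
Hence $|e_{w\beta}-e_\beta|\le2|w|$. Every factor $W_i$ contains a root
$w^j\alpha$ with $0\le j<n$. So Lemma~\ref{lem:link}(2) yields $|e_\beta|\le L$
for all axial $\beta$.

Now consider a wall $\beta\in\Inv(y)$. If it is axial, then exactly one of
$h_\beta(1)$ and $h_\beta(y)$ is positive, so $-L<h_\beta(1)\le L$. Thus $\beta$
separates $g^{-L}$ and $g^L$, and it lies in $E$. If it is outer, then it is
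negative on $1$ or on $y$. By Lemma~\ref{lem:outer}, the first case gives
$\beta\in\Inv(g)\subseteq E$, and the second occurs at most $N^2$ times. Finally,
at most $N$ walls are periodic.
\qed
\end{proof}

\begin{theorem}\label{thm:complete}
For fixed $G$ and $W_0$, a complete list for a given $w\in G$ can be computed in
logspace.
\end{theorem}

\begin{proof}
For $\delta\in F$ and a $\delta$-invariant set $I\subseteq S$, consider the
elements $b\in W$ which commute with $\delta$ and satisfy
$b^{-1}\Pi_I\subseteq\Pi$. Call two of them equivalent if their inverses agree on
$\Pi_I$ and they are congruent modulo $W_0$. There are finitely many classes. We
store a set $B_{I,\delta}$ of representatives in the finite control. The
algorithm is as follows.

\medskip\noindent
$E:=$ the walls crossed by the word $w^{2N}$;\\
$X:=$ the list of Proposition~\ref{prop:list} for $E$ and $c=0$;\\
$x:=$ the first element of $X$ which minimizes $|\supp(x^{-1}wx)|$;\\
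write $u=x^{-1}wx$ as $v\delta$ with $v$ reduced, and put $I:=\supp(u)$;\\
split $I$ into $I_1,\ldots,I_r$, each the union of one $\delta$-orbit of components;\\
{\bf for} $i=1$ {\bf to} $r$ {\bf do}\\
\hspace*{.5cm} $v_i:=$ the subword of $v$ formed by the letters in $I_i$;\\
\hspace*{.5cm} $Y_i:=$ a complete list for $v_i\delta$ in
$W_{I_i}\rtimes\gen\delta$, with respect to $W_0\cap W_{I_i}$\\
{\bf endfor}\\
{\bf return} all words $x\,y_1\cdots y_r\,b$ with $y_i\in Y_i$ and
$b\in B_{I,\delta}$.

\medskip\noindent
{\em Step 1: the algorithm runs in logspace.}
Lemma~\ref{lem:average} with $y=1$ gives $x'$ such that
$\Inv(x')\subseteq E$ and $x'^{-1}wx'$ is standard. As $x'\in X$, the element $u$
is standard, too. So no $W$-conjugate of $u$ has a smaller support.

It follows that the parabolic closure of $v_i\delta$ in $W_{I_i}$ is $W_{I_i}$.
Otherwise a standard conjugate of $v_i\delta$ would have a support smaller than
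$I_i$, and this would give a conjugate of $u$ with a support smaller than $I$.
Hence $Y_i$ is computed by Lemma~\ref{lem:affine} if the components of $I_i$ are
finite or affine, and by Proposition~\ref{prop:indef} if they are not. Only
finitely many groups $W_{I_i}\rtimes\gen\delta$ occur, and $r\le n$. The
remaining operations are covered by Theorem~\ref{thm:dkl} and
Lemma~\ref{lem:word}.

\medskip\noindent
{\em Step 2: the list is complete.}
Let $y$ be minimal for $w$. Then $y^{-1}wy$ is standard by
Lemma~\ref{lem:standard}(2). Part (3) of that lemma gives
$x^{-1}y=a_1\cdots a_rb$, where $a_i\in W_{I_i}$ and $b$ is equivalent to some
$b'\in B_{I,\delta}$. It also gives
$$\ell(y^{-1}wy)=\sum_{i=1}^r\ell(a_i^{-1}v_i\delta a_i).$$
So each $a_i$ is minimal for $v_i\delta$ in $W_{I_i}$. Choose $y_i\in Y_i$ which
gives the same conjugate as $a_i$ and is congruent to it modulo $W_0$. Then
$y'=xy_1\cdots y_rb'$ satisfies $y'^{-1}wy'=y^{-1}wy$ and $y'W_0=yW_0$.
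\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a fixed finitely generated Coxeter group, or more generally let
$G=W\rtimes F$. The following tasks can be carried out in logspace.
\begin{enumerate}[(1)]
\item Given $w$, list all elements of minimal length $\ell$ in its conjugacy
class, each with a conjugator.
\item Given $w$, compute a word for a shortest conjugate of $w$ which depends
only on the conjugacy class.
\item Given $w$ and $w'$, decide whether they are conjugate, and find a
conjugator if they are.
\item Given $w$, compute $x\in W$ and $I\subseteq S$ with $\Pc(w)=xW_Ix^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conjugation by $F$ preserves $\ell$. So for (1) we take a complete list $Y$, form
$y^{-1}wy$ for all $y\in YF$, and keep the elements of least length. For (2),
write these elements as $v\delta$, where $v$ is the reduced word of
Lemma~\ref{lem:word}, and take the lexicographically first result. Part (3)
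follows from (1) and (2). For (4), take $x$ and $I$ from the proof of
Theorem~\ref{thm:complete}.
\qed
\end{proof}

\section{Retracts and virtually special groups}

A subgroup $\Lambda\le G$ is a \emph{virtual retract} if there are a subgroup
$G_1\ge\Lambda$ of finite index in $G$ and a homomorphism $\pi:G_1\to\Lambda$
which is the identity on $\Lambda$. Such a group $\Lambda$ is finitely generated.
Subgroups of finite index are examples.

\begin{theorem}\label{thm:retract}
Let $\Lambda$ be a fixed virtual retract of $G=W\rtimes F$. Then conjugacy in
$\Lambda$ can be decided, and a conjugator found, in logspace.
\end{theorem}

\begin{proof}
Choose $W_0\le G_1$, and rewrite the inputs $u,v\in\Lambda$ over $S\cup F$. If
$c\in G_1$ conjugates $u$ to $v$, then so does $\pi(c)\in\Lambda$. A finite
automaton computes a word for $\pi(c)$ from a word for $c$, by
Reidemeister--Schreier rewriting. So it suffices to search for $c\in G_1$.

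Take a complete list $Y$ for $u$ and an element $z$ which is minimal for $v$.
Suppose that $c^{-1}uc=v$ with $c\in G_1$, and write $cz=y\delta$ with $y\in W$
and $\delta\in F$. Then $y$ is minimal for $u$. Let $y'\in Y$ be a corresponding
entry. The element $y'\delta z^{-1}$ conjugates $u$ to $v$ and lies in
$cW_0\subseteq G_1$. So we only have to test the elements of $YFz^{-1}$.
\qed
\end{proof}

We call a group $\Lambda$ \emph{cocompactly virtually special} if it acts
properly and cocompactly on a CAT(0) cube complex $X$, and some subgroup $H$ of
finite index acts freely with a quotient $X/H$ that is special in the sense of
Haglund and Wise \cite{HW}. Examples are right-angled Artin groups and
fundamental groups of compact special cube complexes. By Agol's theorem
\cite{Agol}, so are all hyperbolic groups which act properly and cocompactly on a
CAT(0) cube complex.

\begin{theorem}\label{thm:special}
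In a fixed cocompactly virtually special group, conjugacy can be decided, and a
conjugator found, in logspace.
\end{theorem}

\begin{proof}
We show that $\Lambda$ is a virtual retract of some $W\rtimes F$. The argument is
Haglund's reflection trick \cite{Haglund}, carried out equivariantly.

Label each edge of $X$ by the $H$-orbit of its hyperplane. Let $S$ be the finite
set of labels. Let $W$ be the right-angled Coxeter group on $S$ in which two
letters commute if they label adjacent sides of a square. By
\cite[Sect.~3 and~4]{HW}, we may shrink $H$ so that it is normal and $X/H$ is
C-special. Then the labels of paths from a base vertex $o$ define an embedding
$\iota$ of the vertex set of $X$ onto a convex subset $\Omega$ of the Cayley
graph of $W$.

The group $F=\Lambda/H$ acts on $S$ and preserves commutation. The map
$\gamma\mapsto\iota(\gamma o)\cdot(\gamma H)$ is a homomorphism from $\Lambda$ to
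$G=W\rtimes F$, and it makes $\iota$ equivariant for the action on chambers. It
is injective because $H$ acts freely. So we may regard $\Lambda$ as a subgroup of
$G$ which preserves $\Omega$ and has finitely many orbits on it.

Consider the walls which separate a chamber of $\Omega$ from an adjacent chamber
outside $\Omega$. By convexity, $\Omega$ lies on one side of each of them. Let
$\Delta$ be the set of their roots which are positive on $\Omega$. These are
positive roots, since $1\in\Omega$. Let $\beta\ne\beta'$ be in $\Delta$. Both
sign patterns $(+,-)$ and $(-,+)$ occur on neighbours of $\Omega$, so
$(\beta,\beta')<1$ by Lemma~\ref{lem:gap}. Crossing walls in a right-angled group
are orthogonal. Hence $(\beta,\beta')=0$ or $(\beta,\beta')\le-1$.

By \cite[Thm.~4.4]{Dyer90}, a set of positive roots with these inner products is
the set of simple roots of the reflection group $R$ which it generates. So every
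nontrivial element of $R$ sends some root of $\Delta$ to a negative root. Since
$\Lambda$ permutes $\Delta$, it normalizes $R$ and meets it trivially. Thus
$G_1=R\rtimes\Lambda$ retracts onto $\Lambda$.

Finally, let $x$ be a chamber outside $\Omega$. A shortest path from $\Omega$ to
$x$ first crosses a wall of $\Delta$, and the reflection in this wall moves $x$
closer to $\Omega$. So every $R$-orbit of chambers meets $\Omega$. Hence $G_1$
has finitely many orbits of chambers, and it has finite index in $G$. Now
Theorem~\ref{thm:retract} applies.
\qed
\end{proof}

\section{The uniform conjugacy problem}

In the \emph{uniform} problem, the input consists of a Coxeter matrix, with its
finite entries in unary, and two words. The upper bound rests on the following
consequence of a theorem of Marquis.

\begin{theorem}[{\cite[Thm.~A]{Marquis}}]\label{thm:marquis}
Two conjugate elements $u,v\in W$ are joined by a sequence of elements of length
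at most $\max(\ell(u),\ell(v))$, in which each step is a conjugation by an
element of a finite subgroup $W_I$.
\end{theorem}

For the lower bound we observe that the conjugacy of involutions, as described by
Richardson \cite{Richardson}, encodes a known puzzle. Let $I$ be an independent
set of vertices in a graph. A \emph{slide} replaces a vertex of $I$ by one of its
neighbours, provided that the resulting set is independent and has the same size.
It is $\PSPACE$-complete to decide whether two given independent sets are
connected by slides \cite{HD,BC}.

\begin{theorem}\label{thm:uniform}
The uniform conjugacy problem for Coxeter groups is $\PSPACE$-complete. It
remains so if $m_{st}\in\{2,3\}$ for all $s\ne t$ and both words are products of
pairwise commuting generators.
\end{theorem}

\begin{proof}
By the classification of finite Coxeter groups, the elements of finite subgroups
$W_I$ have length at most some polynomial $q$ in the input size. Let $u,v$ be the
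input words. Consider the graph of all words of length at most
$\max(|u|,|v|)+2q$. Its edges are the braid moves, the insertions and deletions
of factors $ss$, and the moves between $x$ and $sxs$. By Tits' solution of the
word problem \cite[Thm.~3.3.1]{BB}, any two vertices which represent the same
element are connected. By Theorem~\ref{thm:marquis}, $u$ and $v$ are therefore
connected if and only if they are conjugate. Savitch's theorem gives the upper
bound.

For hardness, take a graph with vertex set $S$. Put $m_{st}=3$ for edges and
$m_{st}=2$ for all other pairs $s\ne t$. For an independent set $I$, the element
$w_I$ is the product of the letters in $I$. We claim that $w_I$ and $w_J$ are
conjugate if and only if $I$ and $J$ are connected by slides.

A slide from $s$ to $t$ is realized by conjugation with $sts$, which exchanges
$s$ and $t$ and commutes with the other letters of $I$.

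Conversely, $w_I$ is standard, because $w_I\alpha_s=-\alpha_s$ for $s\in I$
forces $\alpha_s$ to vanish on every fixed point. If $w_I$ and $w_J$ are
conjugate, Lemma~\ref{lem:standard}(3) gives $b$ with $b^{-1}\Pi_I=\Pi_J$.
Consider a step of Theorem~\ref{thm:deodhar} which starts from an independent
set. The component $L$ is a star with centre $t$. As it is finite, it has at most
three leaves. With zero, two or three leaves it has type $A_1$, $A_3$ or $D_4$.
Then $w_Ltw_L=t$, and the set does not change. With one leaf it has type $A_2$,
and the step is a slide. This proves the claim.
\qed
\end{proof}

For these groups the geometric representation is integral, so their uniform word
problem is solvable in polynomial time.

\section{Concluding remarks and open problems}

For each Coxeter group, conjugacy now has the same logspace bound as the word
problem, while the uniform problem is $\PSPACE$-complete. The degree of our
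polynomial bound on the number of shortest conjugates comes from the index $N$
and is certainly too large. It would be interesting to determine the correct
degree.

We have not treated the simultaneous conjugacy of tuples.
Proposition~\ref{prop:list} should be useful there, but Lemma~\ref{lem:link}
would have to be extended from elements to subgroups. Another question concerns
finite extensions of compact special groups which do not themselves act
cocompactly on a cube complex. Theorem~\ref{thm:special} does not cover them.

\end{document}
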